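\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Analytic Continuation of the Schwinger Functions
of Convoluted Generalized White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
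We give a short proof of the theorem of Albeverio, Gottschalk and Wu that the
Schwinger functions of a convoluted generalized white noise $X=G*F$ continue
to Wightman distributions which are Poincar\'e invariant, local and hermitian
and have the spectral and cluster properties. We write the truncated Wightman
distributions as absolutely convergent integrals of difference quotients. The
proof needs no principal values and no reconstruction theorem.

It applies in every dimension and to every kernel $G$ admitted by the original
theorem, in particular to $(-\Delta+m_0^2)^{-\alpha}$ for $0<\alpha<1$ and
$m_0>0$. The temperedness hypothesis of that theorem turns out to hold
automatically. We also recover the explicit formula for the truncated
$n$--point distribution, in the larger range $\alpha<1-1/n$.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Euclidean random fields can be obtained by solving an invariant linear
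equation $LX=F$, where $F$ is a white noise which need not be Gaussian. Such
fields are in general not reflection positive \cite{AGW1,AG}, so the
continuation of their moments to Minkowski space has to be carried out
directly. This was done for a quaternionic vector model in \cite{AIK}, for
$L=-\Delta$ in \cite{AW}, and for a class of covariant systems in \cite{BGL}.
Albeverio, Gottschalk and Wu \cite{AGW1} treated the fields $X=G*F$ for which
$G$ is a superposition of massive free covariances. Their main result is
Theorem 7.10 of \cite{AGW1}, completed there by Corollary 7.11, Proposition
7.12 and Corollary 7.13. Later work on indefinite metric and scattering, such
as \cite{AGW2,AGW3}, rests on their calculation.

In \cite{AGW1} the Wightman distributions are first computed for fixed masses.
Several changes of variables in products of $\delta$--functions lead to a sum
of $n$ principal values. These are then integrated over the masses, which
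requires a regularization. Temperedness of the result is a hypothesis of the
general theorem. For $(-\Delta+m_0^2)^{-\alpha}$ it is checked separately in
the cases $\alpha<\frac12$, $\alpha=\frac12$ and $\alpha>\frac12$. Invariance,
locality and clustering are taken from the reconstruction theory of \cite{OS}.

In this paper we prove the four statements just named by a more direct route.
At fixed masses and spatial momenta, the Wightman distribution is a sum of
difference quotients of the test function along a polygon in energy space. We
take this as the \emph{definition}. It has no singularities, and the identity
\begin{equation}\label{feyn}
\int_0^1\frac{ds}{(sB+(1-s)A)^2}=\frac1{AB}\qquad(A,B>0)
\end{equation}
shows that it is absolutely integrable over masses and momenta. This one
estimate gives temperedness and justifies the interchanges of integrals. The
spectral condition then follows from convexity, locality from finite
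propagation speed, and clustering from the Riemann--Lebesgue lemma. The
explicit formulae are not needed for any of this. They follow afterwards by a
summation by parts.

Several ingredients come from earlier work. Cutting the time integral at the
external times, with a parameter $s\in[0,1]$ on each piece, is also the first
step of \cite[Section 7.4]{AGW1}, which follows \cite{AIK,AW}. Identity
\eqref{feyn} is Feynman's \cite{Fe}. The passage from infinitesimal rotations
to boosts is that of \cite{OS}. Gottschalk and Thaler \cite[Section 4]{GT}
derived locality from the supports of the propagators at the vertex, for a
related real time ansatz with one mass and under a dispersion condition. Our
locality argument is a variant of theirs. It involves only a bounded time
interval and so needs no such condition.

Section 1 introduces the model. Section 2 contains two elementary lemmas on the
time integral. In Section 3 we prove the main result, Theorem \ref{main}, and
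derive the explicit formulae. No result of \cite{AGW1} is used in the proofs.

\section{Convoluted Generalized White Noise and its Truncated Schwinger
Functions}

Let $d\ge1$ and write $x=(x^0,\vec x)\in\R\times\R^{d-1}$. Let $\psi$ be a
L\'evy characteristic whose L\'evy measure has finite moments of all orders
$\ge2$. Then $\psi$ is smooth and the numbers $c_n=i^{-n}\psi^{(n)}(0)$ are
real. The generalized white noise $F$ is the random tempered distribution with
characteristic functional $f\mapsto\exp\int\psi(f(x))\,dx$, see \cite{GV}.

\begin{Condition}\label{cond}
Throughout, $m_0>0$ and $\rho$ is a real, possibly signed, measure on
$[m_0^2,\infty)$ with $\int m^{-2}|\rho|(dm^2)<\infty$. We denote by $G$ the
kernel of $g(-\Delta)$, where
\[
g(z)=\int\frac{\rho(dm^2)}{z+m^2},\qquad z\in\C\setminus(-\infty,-m_0^2].
\]
\end{Condition}

This is Condition 7.5 of \cite{AGW1}.

\begin{Example}\label{ex}
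Let $0<\alpha<1$ and
$\rho_\alpha(dm^2)=\pi^{-1}\sin(\pi\alpha)(m^2-m_0^2)^{-\alpha}dm^2$. Euler's
integral
$\int_0^\infty s^{-\alpha}(s+w)^{-1}ds=\pi w^{-\alpha}/\sin(\pi\alpha)$ gives
$g(z)=(z+m_0^2)^{-\alpha}$, with the principal branch. So $G$ is the kernel of
$(-\Delta+m_0^2)^{-\alpha}$.
\end{Example}

All derivatives of $g$ are bounded on $[0,\infty)$. Hence $f\mapsto G*f$ is
continuous on $\SC(\R^d)$, and $X=G*F$ is defined by $X(f)=F(G*f)$. The
Schwinger functions $S_n$ are the moments of $X$ and the truncated Schwinger
functions $S_n^T$ are its cumulants:
\begin{equation}\label{trunc}
S_n(x_1,\dots,x_n)=\sum_I\ \prod_{\{j_1<\dots<j_l\}\in I}
S_l^T(x_{j_1},\dots,x_{j_l}),
\end{equation}
where $I$ runs over the partitions of $\{1,\dots,n\}$. Differentiating the
logarithm $\int\psi(G*f)\,dx$ of the characteristic functional at $f=0$ gives
\begin{equation}\label{cum}
S_n^T(f_1\otimes\dots\otimes f_n)=c_n\int_{\R^d}\prod_{l=1}^n(G*f_l)(x)\,dx .
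\end{equation}
In particular $S_n^T$ is a Euclidean invariant tempered distribution, and
$S_1^T$ is the constant $c_1g(0)$.

From now on $n\ge2$. A tilde denotes the Fourier transform in the space
variables, $\tilde h(\vec k)=\int e^{-i\vec k\vec x}h(\vec x)\,d\vec x$. Let
$d\vec k=d\vec k_1\cdots d\vec k_{n-1}$ be Lebesgue measure on the subspace
$\vec k_1+\dots+\vec k_n=0$ (a unit point mass if $d=1$). For
$h_l\in\SC(\R^{d-1})$ we have
\begin{equation}\label{pars}
\int\prod_{l=1}^nh_l(\vec x)\,d\vec x
=b_n\int\prod_{l=1}^n\tilde h_l(\vec k_l)\,d\vec k,
\qquad b_n=(2\pi)^{-(d-1)(n-1)} .
\end{equation}
We collect the masses and spatial momenta in the real measure
\[
d\nu=c_nb_n\prod_{l=1}^n\frac{\rho(dm_l^2)}{2\om_l}\;d\vec k,
\qquad \om_l=(|\vec k_l|^2+m_l^2)^{1/2}.
\]
It is invariant under permutations of the pairs $(m_l,\vec k_l)$ and under
simultaneous orthogonal transformations of the $\vec k_l$.

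\begin{Lemma}\label{mixed}
For $f=f_1\otimes\dots\otimes f_n$ with $f_l\in\SC(\R^d)$,
\[
S_n^T(f)=\int d\nu\int_{\R^n}dt\;\tilde f(t,\vec k)
\int_\R e^{-\sum_l\om_l|u-t_l|}\,du .
\]
\end{Lemma}

\begin{proof}
After the spatial Fourier transform, $(-\Delta+m_l^2)^{-1}$ is convolution in
time with $e^{-\om_l|t|}/2\om_l$. Insert this in \eqref{cum} with $x^0=u$ and
use \eqref{pars}. To justify Fubini's theorem, bound $|\tilde f|$ by
$C(1+t_1^2)^{-1}\prod_l(1+|\vec k_l|)^{-d}$ and integrate over
$t_2,\dots,t_n,u,t_1$ in this order. The result is a multiple of
\begin{equation}\label{major}
M=\prod_{l=1}^n\om_l^{-1}(1+|\vec k_l|)^{-d}.
\end{equation}
Since $\om_l\ge m_l$, Condition \ref{cond} gives $\int M\,d|\nu|<\infty$.
\end{proof}

\section{Analytic Continuation I: The Time Integral}

In this section $\om_1,\dots,\om_n>0$ are fixed. For $0\le j\le n$ put
\[
A_j=\sum_{l\le j}\om_l,\qquad B_j=\sum_{l>j}\om_l,\qquad a_j=A_j-B_j .
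\]
In the hyperplane $\{p\in\R^n:\sum_lp_l=0\}$ consider the points
\[
\kappa_j=(-\om_1,\dots,-\om_{j-1},\;A_{j-1}-B_j,\;\om_{j+1},\dots,\om_n),
\qquad 1\le j\le n .
\]
They satisfy $\kappa_j-\kappa_{j+1}=a_j(e_j-e_{j+1})$, where the $e_j$ are the
standard unit vectors. Let $D_j$ be the derivative in the direction
$e_j-e_{j+1}$.

\begin{Definition}
For a smooth function $\phi$ on this hyperplane let
\begin{equation}\label{T}
T_\om\phi=\sum_{j=0}^n\frac{\phi(\kappa_j)-\phi(\kappa_{j+1})}{a_j},
\end{equation}
where $\phi(\kappa_0)$ and $\phi(\kappa_{n+1})$ stand for $0$. Here
$a_n=-a_0>0$. For $0<j<n$ the $j$--th term equals
\begin{equation}\label{avg}
\int_0^1(D_j\phi)\bigl(s\kappa_j+(1-s)\kappa_{j+1}\bigr)\,ds ,
\end{equation}
and this defines it when $a_j=0$. We write $K_\om(t)$ for the value of $T_\om$
on $\phi(p)=e^{-p\cdot t}$. It is an entire function of $t\in\C^n$.
\end{Definition}

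\begin{Lemma}\label{time}
\begin{enumerate}
\item If $t_1<\dots<t_n$, then
$K_\om(t)=\int_\R e^{-\sum_l\om_l|u-t_l|}\,du$.
\item Let $\tau$ be the transposition of $j$ and $j+1$. For all $t\in\R^n$,
with $\theta_l=\om_l(u-t_l)$,
\[
K_\om(-it)-K_{\tau\om}(-i\tau t)
=-4i\int_{t_j}^{t_{j+1}}\prod_{l<j}e^{i\theta_l}\;
\sin\theta_j\,\sin\theta_{j+1}\prod_{l>j+1}e^{-i\theta_l}\,du .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $t\in\R^n$ be arbitrary and put $t_0=-\infty$, $t_{n+1}=\infty$. The
function $P_r(u)=\prod_{l\le r}e^{-\theta_l}\prod_{l>r}e^{\theta_l}$ has
derivative $-a_rP_r$. Its values at $t_r$ and $t_{r+1}$ are
$e^{-\kappa_r\cdot t}$ and $e^{-\kappa_{r+1}\cdot t}$, to be read as $0$ at the
infinite endpoints. Hence, with oriented integrals,
\begin{equation}\label{pieces}
K_\om(t)=\sum_{r=0}^n\int_{t_r}^{t_{r+1}}P_r(u)\,du .
\end{equation}
(If $a_r=0$, the $r$--th term on either side is
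$(t_{r+1}-t_r)e^{-\kappa_r\cdot t}$.) For ordered times this is assertion 1.

Now apply $\tau$ to $\om$ and $t$ in \eqref{pieces}. This exchanges the
endpoints $t_j$ and $t_{j+1}$. The only integrand which changes is $P_j$; call
the new one $P_j^\tau$. Therefore
\begin{align*}
K_\om(t)-K_{\tau\om}(\tau t)
&=\int_{t_j}^{t_{j+1}}(P_j+P_j^\tau-P_{j-1}-P_{j+1})\,du\\
&=-4\int_{t_j}^{t_{j+1}}\prod_{l<j}e^{-\theta_l}\;
\sinh\theta_j\,\sinh\theta_{j+1}\prod_{l>j+1}e^{\theta_l}\,du .
\end{align*}
Both sides are entire in $t$. Replacing $(t,u)$ by $(-it,-iu)$ gives
assertion 2.
\end{proof}

\begin{Lemma}\label{bound}
Suppose that $|\phi|$ and all $|D_j\phi|$ are at most $\prod_l(1+|p_l|)^{-3}$.
Then each term of \eqref{T} has modulus at most $\prod_l\om_l^{-1}$.
\end{Lemma}

\begin{proof}
For $j=0$ note that $|a_0|\ge\om_1$ and that $|p_l|=\om_l$ for $l>1$ at
$p=\kappa_1$. The case $j=n$ is symmetric. Let $0<j<n$ and
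$p=s\kappa_j+(1-s)\kappa_{j+1}$. Then $|p_l|=\om_l$ for $l\ne j,j+1$, and
\[
\prod_l(1+|p_l|)\ \ge\ |p_1+\dots+p_j|=sB_j+(1-s)A_j .
\]
We use the first fact for one power of $\prod_l(1+|p_l|)$ and the second for
the other two. By \eqref{feyn}, the modulus of \eqref{avg} is at most
$(A_jB_j)^{-1}\prod_{l\ne j,j+1}\om_l^{-1}$. Finally, $A_j\ge\om_j$ and
$B_j\ge\om_{j+1}$.
\end{proof}

\section{Analytic Continuation II: The Wightman Distributions}

\subsection{Background on Laplace transforms}

We write $kx=k^0x^0-\vec k\vec x$ for the Minkowski product, extended
bilinearly to $\C^d$. For $m\ge0$ the sets
$V_m^\pm=\{k\in\R^d:\pm k^0\ge(|\vec k|^2+m^2)^{1/2}\}$ are closed, convex and
stable under addition. Let
\begin{align*}
H&=\{k\in(\R^d)^n:k_1+\dots+k_n=0\},\\
\Gamma_m&=\{k\in H:k_1+\dots+k_r\in V_m^-\text{ for }1\le r<n\},\\
\mathcal T&=\{z\in(\C^d)^n:\operatorname{Im}(z_r-z_{r+1})\in
\operatorname{int}V_0^-\text{ for }1\le r<n\}.
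\end{align*}
A distribution $U\in\SC'(H)$ satisfies the \emph{spectral condition} if
$\supp U\subset\Gamma_0$, and the \emph{strong spectral condition with mass
gap} $m_0$ if $\supp U\subset\Gamma_{m_0}$. With $E_z(k)=e^{i\sum_lk_lz_l}$,
its inverse Fourier transform is the translation invariant distribution
$(\FC^{-1}U)(f)=U\bigl(\int E_xf(x)\,dx\bigr)$, $f\in\SC(\R^{dn})$.

Fix a smooth function $\chi$ on $H$ with bounded derivatives which equals $1$
near $\Gamma_0$ and is supported within a bounded distance of $\Gamma_0$. For
$z\in\mathcal T$ the function $\chi E_z$ decays exponentially, and it depends
holomorphically on $z$ as an element of $\SC(H)$. We quote the following
textbook result \cite[Theorems 2-6 and 2-9]{SW}.

\begin{Theorem}\label{lap}
If $U$ satisfies the spectral condition, its Laplace transform
$\LC U(z)=U(\chi E_z)$ is holomorphic on $\mathcal T$. It tends to $\FC^{-1}U$
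in $\SC'(\R^{dn})$ as the $\operatorname{Im}(z_r-z_{r+1})$ tend to $0$ within a
closed subcone of $\operatorname{int}V_0^-\cup\{0\}$.
\end{Theorem}

The \emph{Euclidean points} are the points $z(y)$ with $z_l=(iy_l^0,\vec y_l)$
and $y\in\R^{dn}_<=\{y\in\R^{dn}:y_1^0<\dots<y_n^0\}$. They lie in the
connected set $\mathcal T$ and form an open subset of a real form of
$\C^{dn}$. So the values at these points determine $\LC U$, and by Theorem
\ref{lap} they determine $U$. We refer to this as \emph{uniqueness}.

We use two further standard facts. First, a distribution vanishes on an open
subset of $\R^{dn}$ if it vanishes on all products
$f_1\otimes\dots\otimes f_n$, $f_l\in C_c^\infty(\R^d)$, supported there.
Second, the Klein--Gordon equation has finite propagation speed: if
$h\in C_c^\infty(\R^{d-1})$ and $\Omega=(-\Delta_{\vec x}+m^2)^{1/2}$, then
$\Omega^{-1}\sin(s\Omega)h$ is supported within distance $|s|$ of $\supp h$.

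\subsection{The main theorem}

For $\vp\in\SC(H)$ we define
\begin{equation}\label{def}
\hat W_n^T(\vp)=\int T_\om\vp(\,\cdot\,,\vec k)\;d\nu,
\qquad W_n^T=\FC^{-1}\hat W_n^T ,
\end{equation}
where $T_\om$ acts on the energies $p=(k_1^0,\dots,k_n^0)$.

\begin{Theorem}\label{main}
Assume Condition \ref{cond} and let $n\ge2$.
\begin{enumerate}
\item The integral \eqref{def} converges absolutely and defines a tempered
distribution, which satisfies the strong spectral condition with mass gap
$m_0$.
\item $S_n^T(y)=\LC\hat W_n^T(z(y))$ on $\R^{dn}_<$, and no other distribution
satisfying the spectral condition has this property. Thus $S_n^T$ continues
holomorphically to $\mathcal T$, with boundary value $W_n^T$.
\item $W_n^T$ is invariant under the orthochronous Poincar\'e group.
\item $W_n^T$ is hermitian:
$W_n^T(x_1,\dots,x_n)=\overline{W_n^T(x_n,\dots,x_1)}$.
\item $W_n^T$ is local: on the set $(x_j-x_{j+1})^2<0$ it is symmetric in $x_j$
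and $x_{j+1}$.
\item $W_n^T$ has the cluster property: let $f\in\SC(\R^{dn})$, $1\le r<n$ and
$a^2<0$, and let $f_\lambda$ be $f$ translated by $\lambda a$ in its last $n-r$
arguments. Then $W_n^T(f_\lambda)\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. Put
\begin{equation}\label{norm}
\|\vp\|=\sup_{k\in H}\ \prod_l(1+|k_l|)^{d+3}\,
\max\{|\vp(k)|,|D_1\vp(k)|,\dots,|D_{n-1}\vp(k)|\},
\end{equation}
where $|k_l|$ is the Euclidean norm. By Lemma \ref{bound}, each term of
$T_\om\vp(\cdot,\vec k)$ is bounded by $\|\vp\|M$, with the integrable function
$M$ of \eqref{major}. This proves convergence and temperedness.

At the point $k=(\kappa_j,\vec k)$ we have $k_l\in V_{m_0}^-$ for $l<j$ and
$-k_l\in V_{m_0}^-$ for $l>j$. Hence
$k_1+\dots+k_r=-k_{r+1}-\dots-k_n$ lies in $V_{m_0}^-$ for $1\le r<n$; use the
left side if $r<j$ and the right side otherwise. So these points lie in
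$\Gamma_{m_0}$, and by convexity so do the segments in \eqref{avg}.

2. By \eqref{def},
\[
\LC\hat W_n^T(z(y))=\int K_\om(y_1^0,\dots,y_n^0)\,
e^{-i\sum_l\vec k_l\vec y_l}\,d\nu .
\]
The integrand is bounded by $(n+1)\|\chi E_{z(y)}\|M$, and this norm is locally
bounded in $y$. We may therefore integrate under the integral sign against a
product $f$ with compact support in $\R^{dn}_<$. By Lemma \ref{time}(1) and
Lemma \ref{mixed} the result is $S_n^T(f)$. The other statements are uniqueness
and Theorem \ref{lap}.

3. Invariance under translations and under $O(d-1)$ is clear from \eqref{def}.
It remains to treat, for $d\ge2$, the boosts in one direction. Let
\[
R=\sum_l\bigl(y_l^0\partial_{y_l^1}-y_l^1\partial_{y_l^0}\bigr),\qquad
N=\sum_l\bigl(k_l^0\partial_{k_l^1}+k_l^1\partial_{k_l^0}\bigr).
\]
The boost generator $N$ is tangent to $H$, and $RE_{z(y)}=iNE_{z(y)}$. Since
$S_n^T$ is rotation invariant, part 2 gives
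$0=RS_n^T(y)=-i\LC(N\hat W_n^T)(z(y))$ on $\R^{dn}_<$. By uniqueness,
$N\hat W_n^T=0$.

4. Let a prime denote the quantities belonging to $(\om_n,\dots,\om_1)$. The
map $p\mapsto(-p_n,\dots,-p_1)$ sends $\kappa_j$ to $\kappa'_{n+1-j}$, and
$a_j=-a'_{n-j}$. So it sends $T_\om$ to $T_{\om'}$. By the symmetries of $\nu$,
the real distribution $\hat W_n^T$ is invariant under
$k\mapsto(-k_n,\dots,-k_1)$. This gives hermiticity.

5. Let $f=f_1\otimes\dots\otimes f_n$ with $f_l\in C_c^\infty(\R^d)$, where the
supports of $f_j$ and $f_{j+1}$ are spacelike separated. By \eqref{def} and the
permutation symmetry of $\nu$,
\[
W_n^T(f)-W_n^T(f\circ\tau)=\int d\nu\int dt\;
\bigl[K_\om(-it)-K_{\tau\om}(-i\tau t)\bigr]\,\tilde f(t,\vec k).
\]
Fix the masses and insert Lemma \ref{time}(2). As $\tilde f$ decreases rapidly,
we may integrate over $\vec k$ first, at fixed $t$ and at fixed $u$ between
$t_j$ and $t_{j+1}$. By \eqref{pars} this yields a multiple of
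$\int\prod_lh_l(\vec x)\,d\vec x$, where all $h_l$ are Schwartz functions and
\[
h_l=\Omega_l^{-1}\sin\bigl((u-t_l)\Omega_l\bigr)f_l(t_l,\cdot),\quad
\Omega_l=(-\Delta_{\vec x}+m_l^2)^{1/2},\qquad\text{for }l=j,j+1 .
\]
Suppose $h_jh_{j+1}\ne0$. By finite propagation speed there are points
$(t_l,\vec x_l)\in\supp f_l$, $l=j,j+1$, with
\[
|\vec x_j-\vec x_{j+1}|\le|u-t_j|+|u-t_{j+1}|=|t_j-t_{j+1}| .
\]
This contradicts the spacelike separation. Hence $h_jh_{j+1}=0$ and
$W_n^T(f)=W_n^T(f\circ\tau)$.

6. By part 3 we may assume $a=(0,\vec a)$ with $\vec a\ne0$. The translation
multiplies $\vp=\int E_xf(x)\,dx$ by
$e^{i\lambda\vec a(\vec k_1+\dots+\vec k_r)}$. This factor does not depend on
the energies, so it commutes with $T_\om$. Integrating out the masses in
\eqref{def}, we get
\[
W_n^T(f_\lambda)=\int e^{i\lambda\vec a(\vec k_1+\dots+\vec k_r)}\,
v(\vec k)\,d\vec k ,
\]
where $v\in L^1(d\vec k)$ by part 1. The Riemann--Lebesgue lemma concludes the
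proof.
\end{proof}

\begin{Corollary}\label{full}
Let $W_0=1$ and $W_1^T=S_1^T$, and build $W_n$ from the $W_l^T$ as in
\eqref{trunc}. Then $W_n=\FC^{-1}\hat W_n$, where $\hat W_n$ is tempered and
satisfies the spectral condition. Assertions 2--5 of Theorem \ref{main} hold
for $S_n$ and $W_n$. In the notation of assertion 6,
$W_n(f_\lambda)\to(W_r\otimes W_{n-r})(f)$.
\end{Corollary}

\begin{proof}
Each partition contributes a tensor product of truncated distributions. On its
support in momentum space, $k_1+\dots+k_r$ is a sum of partial sums belonging
to the blocks, each of which is $0$ or lies in $V_{m_0}^-$. This gives the
spectral condition. The Laplace transform factorizes over the blocks, so
assertions 2 and 3 hold term by term. Reversing the indices permutes the
partitions, which gives assertion 4. For assertion 5, apply Theorem \ref{main}
to the partitions in which $j$ and $j+1$ share a block; the other terms are
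permuted by $\tau$.

For the last statement take $a=(0,\vec a)$, and first let $f$ be a product. A
term with a block meeting both $\{1,\dots,r\}$ and its complement tends to $0$.
The other terms do not depend on $\lambda$ and add up to
$(W_r\otimes W_{n-r})(f)$. The norm \eqref{norm}, applied block by block, bounds
$\hat W_n$ without any derivatives in $\vec k$. So the functionals
$f\mapsto W_n(f_\lambda)$ are equicontinuous, and the limit extends to all $f$
by density.
\end{proof}

\subsection{Explicit formulae}

Let $\delta_m^\pm(k)=1_{\{\pm k^0>0\}}\delta(k^2-m^2)$ be the measure
$d\vec k/2\om$ on the mass shell $k^0=\pm\om$, and put
$\mu^\pm=\int\delta_m^\pm\,\rho(dm^2)$.

\begin{Proposition}\label{eps}
Suppose that all $a_j$ are nonzero $|\nu|$--almost everywhere. Then in
$\SC'(H)$
\begin{equation}\label{epsf}
\hat W_n^T=c_nb_n\lim_{\ve\downarrow0}\sum_{j=1}^n\ \prod_{l<j}\mu^-(k_l)\;
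\operatorname{Re}g\bigl(|\vec k_j|^2-(k_j^0+i\ve)^2\bigr)\prod_{l>j}\mu^+(k_l),
\end{equation}
where in the $j$--th term the $k_l$ with $l\ne j$ serve as coordinates on $H$.
\end{Proposition}

\begin{proof}
Let $\vp$ be real. Replace each denominator $a_j$ in \eqref{T} by $a_j+i\ve$.
This multiplies the $j$--th term by $a_j/(a_j+i\ve)$, which has modulus at most
$1$ and tends to $1$ almost everywhere. So the modified integral \eqref{def}
tends to $\hat W_n^T(\vp)$ by dominated convergence.

At the point $(\kappa_j,\vec k)$ we have $a_j=k_j^0+\om_j$ and
$a_{j-1}=k_j^0-\om_j$. Put $\zeta_j=k_j^0+i\ve$ there. Summation by parts turns
the modified integrand into
\[
\sum_{j=1}^n\Bigl(\frac1{a_j+i\ve}-\frac1{a_{j-1}+i\ve}\Bigr)
\vp(\kappa_j,\vec k)
=\sum_{j=1}^n\frac{2\om_j}{\om_j^2-\zeta_j^2}\,\vp(\kappa_j,\vec k).
\]
Since $|\om_j^2-\zeta_j^2|\ge\ve^2$, we have
$\om_j^2\le(1+|\zeta_j|^2/\ve^2)\,|\om_j^2-\zeta_j^2|$. Thus each summand is
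bounded by $C_\ve\|\vp\|M$ and can be integrated on its own. The point
$\kappa_j$ does not depend on $m_j$, so the integral over $m_j$ gives
$g(|\vec k_j|^2-\zeta_j^2)$. The remaining integrals are those against
$\mu^-(k_l)$ for $l<j$ and $\mu^+(k_l)$ for $l>j$. Now take real parts.
\end{proof}

\begin{Corollary}\label{alpha}
Let $\rho=\rho_\alpha$ be as in Example \ref{ex}. If $0<\alpha<1-1/n$, then
$\hat W_n^T$ is the tempered measure on $H$ with density
\begin{equation}\label{expl}
c_nb_n\Bigl(\frac{\sin\pi\alpha}{\pi}\Bigr)^{n-1}
\prod_{l=1}^n|k_l^2-m_0^2|^{-\alpha}\ \sum_{j=1}^n\
\prod_{l<j}1_{V_{m_0}^-}(k_l)\;\gamma(k_j)\prod_{l>j}1_{V_{m_0}^+}(k_l)
\end{equation}
with respect to $dk_1\cdots dk_{n-1}$. Here $\gamma(k)=\cos\pi\alpha$ for
$k^2>m_0^2$ and $\gamma(k)=1$ otherwise. This covers all $n\ge2$ and
$\alpha\in(0,\frac12]$ except $n=2$, $\alpha=\frac12$. In that case
$\hat W_2^T=c_2b_2\,\delta_{m_0}^-(k_1)$, which is $c_2$ times the two--point
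distribution of the free field.
\end{Corollary}

\begin{proof}
Proposition \ref{eps} applies, because $\rho_\alpha$ has no atoms and each
$a_j$ is strictly monotone in $m_1$. Since $dm^2/2\om=d\om$, the measure
$\mu^\pm$ has density $\pi^{-1}\sin(\pi\alpha)(k^2-m_0^2)^{-\alpha}$ on
$V_{m_0}^\pm$. Put $\om_0=(|\vec k|^2+m_0^2)^{1/2}$. The middle factor in
\eqref{epsf} is $\operatorname{Re}(\om_0^2-(k^0+i\ve)^2)^{-\alpha}$. Off the
mass shell it tends to $\gamma(k)|k^2-m_0^2|^{-\alpha}$. It is bounded in
modulus by $|k^2-m_0^2|^{-\alpha}$, since
$|\om_0\pm(k^0+i\ve)|\ge|\om_0\pm k^0|$. By dominated convergence it therefore
suffices to show that
\begin{equation}\label{young}
\int_H\prod_{l=1}^n\frac{\eta(k_l)}{(1+|\vec k_l|)^d}\,dk_1\cdots dk_{n-1}
<\infty,\qquad \eta(k)=\frac{|k^2-m_0^2|^{-\alpha}}{1+|k^0|}.
\end{equation}
Let $q=n/(n-1)$, so that $q>1$ and $\alpha q<1$. We have
$|k^2-m_0^2|\ge m_0\bigl||k^0|-\om_0\bigr|$. Treating the points within
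distance $1$ of $\pm\om_0$ separately, we see that $\eta(\cdot,\vec k)$ is
bounded in $L^q(\R)$ uniformly in $\vec k$. Young's inequality
$\|\eta_1*\dots*\eta_n\|_{\sup}\le\prod_l\|\eta_l\|_q$ now bounds the integral
over the energies in \eqref{young} uniformly in $\vec k$. This proves
\eqref{young}.

For $n=2$ and $\alpha=\frac12$, formula \eqref{cum} shows that $S_2^T$ is the
kernel of $c_2(-\Delta+m_0^2)^{-1}$. For $y_1^0<y_2^0$ it equals
\[
c_2b_2\int e^{-\om_0(y_2^0-y_1^0)-i\vec k(\vec y_1-\vec y_2)}\,
\frac{d\vec k}{2\om_0},
\]
and the last claim follows by uniqueness.
\end{proof}

\begin{Remark}
Let us match these statements with those of \cite{AGW1}. The measure $\rho$
there is $2\pi$ times ours, and the momentum space distribution there is
$(2\pi)^{dn/2}\hat W_n^T\,\delta(k_1+\dots+k_n)$. With these normalizations,
Corollary \ref{alpha} contains Proposition 7.12 and Corollary 7.13 of that
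paper.

Assertions 1--3 of Theorem \ref{main} and Proposition \ref{eps} do not use that
all $n$ factors carry the same measure $\rho$. Replacing $c_n\rho^{\otimes n}$
by a point mass at $(m_1^2,\dots,m_n^2)$ therefore gives the unique
distribution $\hat W_{\underline m,n}^T$ which continues the Schwinger function
with sharp masses. Thus \eqref{def} says that
$\hat W_n^T=c_n\int\hat W_{\underline m,n}^T\,d\rho^{\otimes n}$. This is the
superposition whose existence and temperedness are assumed in Theorem 7.10 of
\cite{AGW1}. Theorem \ref{main} and Corollary \ref{full} give that theorem and
its Corollary 7.11 without the assumption.
\end{Remark}

\begin{Remark}
In the norm \eqref{norm}, neither the number of derivatives nor the exponent of
the weight depends on $n$. By \cite[Section 2]{AGW2}, bounds of this form for
all $\hat W_n^T$ imply the Hilbert space structure condition of Morchio and
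Strocchi. So the estimate used above for temperedness also yields that
condition, for every $\rho$ satisfying Condition \ref{cond}.
\end{Remark}

\end{document}
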